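\documentclass[11pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm,enumerate}
\usepackage[numbers,square,sort]{natbib}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}
\usepackage[letterpaper,margin=1.2in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\T}{{\mathrm{\scriptscriptstyle T}}}
\newcommand{\Hh}{{\mathrm{\scriptscriptstyle H}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\fnorm}[1]{\|#1\|_{\rm F}}
\newcommand{\opnorm}[1]{\|#1\|_{\rm op}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\re}{{\rm Re}}
\newcommand{\im}{{\rm Im}}
\DeclareMathOperator{\Tr}{Tr}
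\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Rem}{Rem}

\title{Exact Minimax Optimality of SDP for Synchronization\\ on Every Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Noisy relative phases $Y_{jk}=z_j^*\bar z_k^*+\sigma W_{jk}$ are observed on the edges of an arbitrary connected graph with $n$ vertices. We prove that the standard SDP relaxation estimates the relative phases on the edges with total squared error $(1+o(1))\frac{\sigma^2n}{2}$, and that this is the minimax risk, including the constant. The only condition is that a typical vertex has degree much larger than $\sigma^2$. There is no assumption of expansion or regularity, and no logarithmic factor. The same estimator is exactly minimax for a large class of pairwise losses, and the known sharp risk on Erd\H{o}s--R\'enyi graphs is a special case. The results also hold for the MLE and for every local maximum of a rank-two factorization, and they extend to synchronization over any compact matrix group. The proof shows that the log-likelihood is approximately quadratic on the whole feasible set of the SDP. Its main tool is a dimension-free bound for Gaussian processes indexed by positive semidefinite matrices.
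\end{abstract}

\section{Introduction}

Let $G=([n],E)$ be a connected graph. In phase synchronization \citep{singer}, each edge $(j,k)\in E$ with $j<k$ carries a measurement
\begin{equation}
Y_{jk}=z_j^*\bar z_k^*+\sigma W_{jk},\label{eq:model}
\end{equation}
where $z_1^*,\dots,z_n^*\in\C_1=\{x\in\C:|x|=1\}$ are unknown and the $W_{jk}$ are independent standard complex Gaussian variables. The maximum likelihood estimator (MLE) solves a non-convex problem over $\C_1^n$. Its usual relaxation is the semidefinite program (SDP)
\begin{equation}
\max_{Z=Z^{\Hh}\in\C^{n\times n}}\ \sum_{(j,k)\in E}\re(\bar Y_{jk}Z_{jk})\quad\text{subject to}\quad\diag(Z)=I_n\text{ and }Z\succeq0.\label{eq:sdp-intro}
\end{equation}

The statistical behavior of (\ref{eq:sdp-intro}) is well understood on mean-field graphs. On the complete graph the relaxation is tight when $\sigma^2$ is at most a small multiple of $n/\log n$ \citep{bbs,zhong}. On an Erd\H{o}s--R\'enyi graph with $np\gg\sigma^2+\log n$, Gao and Zhang \cite{gz-exact,gz-sdp} proved that the SDP attains the minimax risk $(1+o(1))\frac{\sigma^2}{2np}$ under the loss
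\begin{equation}
\ell(\wh z,z)=\min_{a\in\C_1}\frac1n\sum_{j=1}^n|\wh z_j-az_j|^2,\label{eq:vertex-loss}
\end{equation}
whether or not it is tight. Sharp constants are also known in that model for spectral methods \citep{zhang} and for the orthogonal group \citep{gz-orth}. All these proofs use the fact that the adjacency matrix is close to a matrix of rank one.

The graphs on which the SDP is used in robotics and computer vision \citep{sesync,shonan} are different. They contain long chains, grids, and dense clusters joined by a few edges. For a general graph, the Cram\'er--Rao bound is given by the pseudoinverse of the Laplacian \citep{howard,crb}. The available upper bounds \citep{cheeger,filbir,mcrae} divide a norm of the noise by the spectral gap. They do not give sharp constants, and they say little on a graph such as a large grid. This leaves a basic question: does the optimality of the SDP come from the random graph, or is it a property of the SDP itself?

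To answer this we need a loss that is meaningful on every graph. The loss (\ref{eq:vertex-loss}) is not, since distant vertices of a long path or a large planar grid cannot be aligned by any method at a fixed noise level (see \cite{grids} and Theorem \ref{thm:lower}). We therefore start from the squared error of the relative phases on the edges. This is the prediction error of the model (\ref{eq:model}), and on the complete graph it is the Frobenius loss of \cite{gz-sdp} up to normalization.

\begin{thm}\label{thm:intro}
Let $G$ be any connected graph. Assume $n\to\infty$ and
\begin{equation}
\frac1n\sum_{j=1}^n\frac{\sigma^2}{\sigma^2+\deg(j)}\to0.\label{eq:degree}
\end{equation}
Let $\wh Z$ be a global maximizer of (\ref{eq:sdp-intro}). Then
\begin{align*}
\sup_{z\in\C_1^n}\E_z\sum_{(j,k)\in E}|\wh Z_{jk}-z_j\bar z_k|^2&\le(1+o(1))\frac{\sigma^2n}{2},\\
\inf_{\wt Z}\sup_{z\in\C_1^n}\E_z\sum_{(j,k)\in E}|\wt Z_{jk}-z_j\bar z_k|^2&\ge(1-o(1))\frac{\sigma^2n}{2},
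\end{align*}
where the infimum is over all estimators.
\end{thm}

The condition (\ref{eq:degree}) says that all but $o(n)$ vertices have degree much larger than $\sigma^2$. It holds on every connected graph when $\sigma\to0$, however slowly. On an Erd\H{o}s--R\'enyi graph it becomes $np/\sigma^2\to\infty$, and the error per edge is the value $\frac{\sigma^2}{np}$ of \cite{gz-sdp}. The condition cannot be dropped. No relative phase at a vertex of degree $O(\sigma^2)$ can be estimated consistently, and if all degrees are below $\sigma^2/2$ then the estimator $0$ has loss at most $\sigma^2n/4$. Even without (\ref{eq:degree}), we show that the risk of the SDP is at most $C\sigma^2n$ for an absolute constant $C$.

Theorem \ref{thm:intro} is one case of a non-asymptotic result. Let $L$ be the Laplacian of $G$ divided by $\sigma^2$. For every weighting of the pairs of vertices whose Laplacian $M$ satisfies $M\preceq L$, both the risk of the SDP and the minimax risk equal the Cram\'er--Rao value $\frac12\Tr(ML^+)$ up to $o(n)$. This covers pairs that were never measured. On expanders it also gives the sharp constant for the loss (\ref{eq:vertex-loss}), now without a logarithmic condition on the degree.

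The analysis in \cite{gz-sdp} shows that a lifted power iteration is a contraction, which requires a large spectral gap. We use a different argument. Let $f$ be the log-likelihood, viewed as a linear function of $Z$. We construct a rank-one matrix $Z^\circ$ from the linearized model and prove that
\begin{equation}
f(Z)-f(Z^\circ)=-D(Z)+o(1)\,\big(D(Z)+n\big)\label{eq:expansion-intro}
\end{equation}
in expectation, for any data-dependent feasible $Z$. Here $D(Z)$ is a Dirichlet energy that measures the distance from $Z$ to $Z^\circ$. The difficulty is that the noise is not small in operator norm relative to $L$. Matrix concentration inequalities would lose a factor $\log n$, because a large graph does contain rare regions where the noise wins. Similar losses appear in earlier work on arbitrary graphs, for instance in the additive error $n\log^3n$ for correlation clustering in \cite{mmv}. We avoid them with a bound for Gaussian processes (Lemma \ref{lem:width}) in which the dimension does not appear. Its proof applies Stein's identity \citep{stein} to a program regularized by a shifted log-determinant. We borrow this regularizer from online learning \citep{christiano,moridomi}, and we choose the shift to be a Green function of the graph.

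Since (\ref{eq:expansion-intro}) holds on the whole feasible set, it applies to other estimators as well. The MLE is exactly minimax on every graph satisfying (\ref{eq:degree}), and so is every local maximum of the Burer--Monteiro factorization at rank two. The argument also does not use commutativity. For any closed subgroup $K$ of $O(d)$, a natural convex relaxation has edge risk $(\dim K+o(1))\sigma^2n$, and this is again minimax.

Our results have an additive error $o(n)$, so they are sharp for losses that average over many degrees of freedom. They do not determine the error for a single pair of distant vertices. In particular, they do not show that the SDP achieves long-range recovery on $\mathbb{Z}^3$ at a fixed noise level, which other estimators are known to do \citep{grids,garban}.

\paragraph{Paper Organization.} Section \ref{sec:main} states the results for phase synchronization and the two lemmas behind them. Section \ref{sec:mle} treats the MLE and low-rank factorizations, and Section \ref{sec:group} treats compact groups. All proofs are in Section \ref{sec:pf}.

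\paragraph{Notation.} We write $A^{\T}$, $A^{\Hh}$ and $A^+$ for the transpose, conjugate transpose and pseudoinverse, and $\ip{A}{B}=\Tr(A^{\T}B)$ for real matrices. The Frobenius and operator norms are $\fnorm{\cdot}$ and $\opnorm{\cdot}$. The vector $b_{jk}\in\R^n$ has entry $1$ at $j$, entry $-1$ at $k$, and zeros elsewhere. The Laplacian of weights $m_{jk}\ge0$ is $\sum_{j<k}m_{jk}b_{jk}b_{jk}^{\T}$, and $J=I_n-\mathbf{1}\mathbf{1}^{\T}/n$. The constant $C$ may change from line to line. It is absolute for phase synchronization and depends only on the group $K$ otherwise. When a maximizer is not unique, any measurable choice is allowed.

\section{Main Results}\label{sec:main}

\subsection{Problem Settings}

From now on the noise level may depend on the edge, so that $Y_{jk}=z_j^*\bar z_k^*+\sigma_{jk}W_{jk}$ for $(j,k)\in E$. Set $Y_{kj}=\bar Y_{jk}$. Let $w_{jk}=w_{kj}=\sigma_{jk}^{-2}$ on edges and $w_{jk}=0$ otherwise. We write $L$ for the Laplacian of $w$, $\lambda_2$ for its smallest nonzero eigenvalue, and $R_{jk}=b_{jk}^{\T}L^+b_{jk}$ for the effective resistance. The SDP is
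\begin{equation}
\max_{Z=Z^{\Hh}}\ f(Z)=2\sum_{(j,k)\in E}w_{jk}\re(\bar Y_{jk}Z_{jk})\quad\text{subject to}\quad\diag(Z)=I_n\text{ and }Z\succeq0.\label{eq:sdp}
\end{equation}
Given weights $m_{jk}\ge0$ on all pairs, with Laplacian $M$, we consider the loss
$$\ell_M(Z,z)=\sum_{j<k}m_{jk}|Z_{jk}-z_j\bar z_k|^2.$$
Any such loss can be rescaled so that $M\preceq L$. The choice $M=L$ gives the edge loss, and $M=\lambda_2J$ gives a multiple of $\fnorm{Z-zz^{\Hh}}^2$.

Our bounds depend on the graph and the noise levels through one number. Define
\begin{equation}
\rho_j=[(I_n+L)^{-1}]_{jj},\qquad\gamma=\min\big\{s>0:\ |\{j:\rho_j>s\}|\le sn\big\}.\label{eq:gamma}
\end{equation}
We always have $1/n\le\rho_j\le1$, and hence $1/n\le\gamma\le1$. The number $\gamma$ is small when most of the $\rho_j$ are small. For a constant noise level this is a condition on the degrees alone.

\begin{lemma}\label{lem:degree}
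If $\sigma_{jk}=\sigma$ on all edges, then for every $j\in[n]$,
$$\frac{\sigma^2}{\sigma^2+\deg(j)}\le\rho_j\le2\left(\frac{\sigma^2}{\deg(j)}\right)^{1/3}+\frac4n.$$
Consequently, $\gamma\to0$ if and only if $n\to\infty$ and (\ref{eq:degree}) holds.
\end{lemma}

The benchmark is the following lower bound. It is a version of the Cram\'er--Rao bound of \cite{howard,crb} that holds for all estimators, and it is proved by the van Trees method \citep{gill}.

\begin{thm}\label{thm:lower}
For every estimator $\wt Z$ and every pair $j<k$, the average of $\E_z|\wt Z_{jk}-z_j\bar z_k|^2$ over a uniformly distributed $z\in\C_1^n$ is at least $\frac{R_{jk}}{2(1+R_{jk})}$. Moreover, for every $M\preceq L$,
$$\inf_{\wt Z}\sup_{z\in\C_1^n}\E_z\ell_M(\wt Z,z)\ge\frac12\Tr(ML^+)-C\gamma n.$$
\end{thm}

\subsection{An Expansion Lemma}

We compare the SDP with an oracle that solves the model linearized at the truth. Fix $s\in(0,1]$ and let
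\begin{equation}
\Lambda=\diag\left(1+s^{-1}\mathbb{I}\{\rho_j>s\}\right)_{j\in[n]},\qquad\Sigma=(L+\Lambda)^{-1}.\label{eq:Sigma}
\end{equation}
The penalty $\Lambda$ pins down the poorly measured vertices, so that every diagonal entry of $\Sigma$ is at most $s$. When $s=\gamma$ there are few such vertices and $\Tr(\Lambda)\le2n$. Define
$$y_j=\sum_kw_{jk}\im(\bar z_j^*Y_{jk}z_k^*),\qquad\theta=\Sigma y,\qquad z_j^\circ=z_j^*e^{i\theta_j},\qquad Z^\circ=z^\circ z^{\circ\Hh}.$$
Thus $\theta$ is a ridge regression estimate of the angular errors. We will see in Lemma \ref{lem:distance} that
\begin{equation}
\E\ell_M(Z^\circ,z^*)\le\frac12\Tr(ML^+).\label{eq:oracle-risk}
\end{equation}
A feasible $Z$ can be factored as $Z=V^{\Hh}V$ with unit columns $V_j$. We measure its distance from the oracle by
$$D(Z)=\sum_{(j,k)\in E}w_{jk}\|z_j^\circ V_j-z_k^\circ V_k\|^2=2\sum_{(j,k)\in E}w_{jk}\left(1-\re(Z_{jk}\bar Z_{jk}^\circ)\right).$$
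This distance controls all our losses at once, since $\ell_M(Z,z^\circ)\le D(Z)$ whenever $M\preceq L$.

\begin{lemma}\label{lem:expansion}
Let $s\in(0,1]$, and let $Z$ be any random feasible point of (\ref{eq:sdp}), which may depend on the data and on $z^*$. Then
$$\E\left|f(Z)-f(Z^\circ)+D(Z)\right|\le Cs^{1/4}\left(\E D(Z)+\Tr(\Lambda)\right).$$
\end{lemma}

The oracle absorbs the part of the noise that looks like a gradient of angles. Two parts remain: the radial noise, and the angular noise that circulates around cycles. Together they have about $2|E|-n$ degrees of freedom, and the SDP is free to fit them with vectors in $\C^n$. Lemma \ref{lem:expansion} says that doing so gains only $o(n)$. We derive it from the following general inequality.

\begin{lemma}\label{lem:width}
Let $\mathcal{C}$ be a nonempty compact convex set of real positive semidefinite matrices, and let $S$ be positive definite. Let $\Xi=\sum_i\zeta_iH_i$, where the $H_i$ are finitely many symmetric matrices and the $\zeta_i$ are independent $\mathcal{N}(0,1)$ variables. Suppose that an affine function $\phi$ satisfies
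$$\sum_i\Tr\left[\big(H_i(Z+S)\big)^2\right]\le\phi(Z)\quad\text{for all }Z\in\mathcal{C}.$$
Then for every $\tau>0$,
$$\E\sup_{Z\in\mathcal{C}}\left\{\ip{\Xi}{Z}-\tau\Tr(S^{-1}Z)-\tau^{-1}\phi(Z)\right\}\le0.$$
\end{lemma}

In our application $S$ is built from $s^{-1/2}\Sigma$. Then $\phi(Z)$ is of the order of the Dirichlet energy of $Z$ plus $n$, while $\Tr(S^{-1}Z)$ is smaller by a factor $s^{1/2}$. Balancing the two terms gives the factor $s^{1/4}$.

\subsection{Statistical Optimality of SDP}

A global maximizer $\wh Z$ of (\ref{eq:sdp}) satisfies $f(\wh Z)\ge f(Z^\circ)$. By Lemma \ref{lem:expansion},
$$\E D(\wh Z)\le Cs^{1/4}\left(\E D(\wh Z)+\Tr(\Lambda)\right).$$
We take $s=\min(\gamma,s_0)$ for a small absolute constant $s_0$, so that the first term on the right can be absorbed. Together with (\ref{eq:oracle-risk}), this gives our main theorem.

\begin{thm}\label{thm:main}
Let $\wh Z$ be a global maximizer of (\ref{eq:sdp}), and let $s=\min(\gamma,s_0)$. For every connected graph, all noise levels and every $z^*\in\C_1^n$,
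\begin{align}
\E D(\wh Z)&\le C\gamma^{1/4}n,\label{eq:D-bound}\\
\E\ell_M(\wh Z,z^*)&\le\frac12\Tr(ML^+)+C\gamma^{1/8}n\quad\text{for every }M\preceq L.\label{eq:risk-bound}
\end{align}
\end{thm}

Theorem \ref{thm:intro} follows from Theorem \ref{thm:lower}, Theorem \ref{thm:main} and Lemma \ref{lem:degree}, because $\Tr(LL^+)=n-1$. More generally, the SDP is exactly minimax for every loss with $M\preceq L$ and $\Tr(ML^+)\gg\gamma^{1/8}n$. An example is the error over all pairs within a fixed distance in a bounded-degree graph, as $n\to\infty$ and $\sigma\to0$. We have not tried to optimize the exponents of $\gamma$.

Since $\gamma\le1$, the edge risk is always $O(n)$ in the units of $\ell_L$. On the other hand, $R_{jk}\ge\sigma^2/\deg(j)$ at a constant noise level. By the first part of Theorem \ref{thm:lower}, the SDP is therefore rate-optimal as soon as a fixed fraction of the vertices have degree at least $\sigma^2$.

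We next round $\wh Z$ to a vector of phases. Given the data, draw $x\sim\mathcal{CN}(0,\wh Z)$ and set $\wt z_j=x_j/|x_j|$, as in \cite{gw}. Alternatively, let $u$ be a leading unit eigenvector of $\wh Z$ and set $\wh z_j=u_j/|u_j|$, with $\wh z_j=1$ if $u_j=0$.

\begin{thm}\label{thm:round}
In the setting of Theorem \ref{thm:main}, for every $M\preceq L$,
$$\sqrt{\E\ell_M(\wt z\wt z^{\Hh},z^*)}\le\sqrt{\frac12\Tr(ML^+)}+C\sqrt{\gamma^{1/4}n\log\left(2+\frac{\Tr(L)}{\gamma n}\right)}.$$
For the loss (\ref{eq:vertex-loss}), we have
$$\frac{\Tr(L^+)}{2n}-\frac{C\gamma}{\lambda_2}\le\inf_{\check z}\sup_{z\in\C_1^n}\E_z\ell(\check z,z)\le\sup_{z\in\C_1^n}\E_z\ell(\wh z,z)\le\frac{\Tr(L^+)}{2n}+\frac{C\gamma^{1/8}}{\lambda_2},$$
where the infimum is over all estimators with values in $\C_1^n$.
\end{thm}

The first bound shows that $\wt z$ is exactly minimax for the edge loss when $\gamma^{1/4}\log(2+\Tr(L)/n)\to0$. By Lemma \ref{lem:degree}, this holds on all connected regular graphs that satisfy (\ref{eq:degree}) and have $\sigma\ge n^{-O(1)}$.

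The second bound is sharp on expanders. Suppose $n\to\infty$ and $\lambda_2\ge c\Tr(L)/n\to\infty$ for a constant $c>0$. Then $\gamma\le1/n+1/\lambda_2\to0$ and $\Tr(L^+)\ge(n-1)^2/\Tr(L)\gtrsim n/\lambda_2$, so $\wh z$ attains the minimax risk $(1+o(1))\Tr(L^+)/(2n)$. This includes bounded-degree expanders with $\sigma\to0$. For an Erd\H{o}s--R\'enyi graph with $np\gg\log n$, all nonzero eigenvalues of $L$ are $(1+o(1))np/\sigma^2$ with high probability. Conditionally on such a graph, we recover the risk $(1+o(1))\frac{\sigma^2}{2np}$ of \cite{gz-sdp}.

\section{Implications on MLE and Low-Rank Factorization}\label{sec:mle}

The proof of Theorem \ref{thm:main} uses only that $\wh Z$ is feasible and that $f(\wh Z)\ge f(Z^\circ)$. Since $Z^\circ$ has rank one, the MLE has both properties, as does the solution of any relaxation that lies between the MLE and (\ref{eq:sdp}). Lemma \ref{lem:expansion} and (\ref{eq:D-bound}) also show that the optimal values of the SDP and the MLE differ by at most $C\gamma^{1/4}n$ in expectation.

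In practice the SDP is solved by local optimization of the Burer--Monteiro factorization \citep{bm,sesync,shonan},
\begin{equation}
\max_{V\in\C^{r\times n}}f(V^{\Hh}V)\quad\text{subject to}\quad\|V_j\|=1\text{ for all }j\in[n].\label{eq:bm}
\end{equation}
A feasible point is called second-order critical if, along every smooth feasible curve through it, the objective has zero first derivative and nonpositive second derivative. Every local maximum is such a point. At $r=1$ these points can be very poor, as the twisted states on a cycle show even without noise. McRae and Boumal \cite{mcrae} proved that $r=2$ removes all spurious points in the noiseless problem. With noise, we do not claim that second-order critical points solve the SDP. We show that all of them are as accurate as the SDP.

\begin{thm}\label{thm:bm}
The conclusions of Theorem \ref{thm:main} and Theorem \ref{thm:round} hold in both of the following cases.
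\begin{enumerate}[(i)]
\item $\wh Z=zz^{\Hh}$, where $z$ is a global maximizer of $f(zz^{\Hh})$ over $\C_1^n$.
\item $\wh Z=\wh V^{\Hh}\wh V$, where $\wh V$ is any second-order critical point of (\ref{eq:bm}) and $r\ge2$.
\end{enumerate}
\end{thm}

For (ii) we use a random tangent direction, as in \cite{mcrae}, but we center it at the oracle rather than at the truth. Lemma \ref{lem:expansion} then reduces the noisy problem to the noiseless one.

\section{SDP for Synchronization over Compact Groups}\label{sec:group}

Let $K$ be a closed subgroup of $O(d)$, with Lie algebra $\fk\subset\R^{d\times d}$ of dimension $\kappa$. For $(j,k)\in E$ we observe
$$Y_{jk}=g_j^*g_k^{*\T}+\sigma_{jk}W_{jk}\in\R^{d\times d},$$
where $g_1^*,\dots,g_n^*\in K$ and all entries of the $W_{jk}$ are independent $\mathcal{N}(0,1)$ variables. Set $Y_{kj}=Y_{jk}^{\T}$. We view $Z\in\R^{nd\times nd}$ as an array of $d\times d$ blocks, and write $gg^{\T}$ for the matrix with blocks $g_jg_k^{\T}$. The relaxation maximizes
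$$f(Z)=2\sum_{(j,k)\in E}w_{jk}\ip{Y_{jk}}{Z_{jk}}$$
over the convex set
$$\cZ=\left\{Z=Z^{\T}\succeq0:\ Z_{jj}=I_d\text{ for all }j,\ \ Z_{jk}\in\conv(K)\text{ for all }(j,k)\in E\right\}.$$
For $K=O(d)$ the last constraint is redundant and this is the standard SDP. The program is also an SDP for $SO(d)$ \citep{spw}, for $U(d)$ and for permutation matrices. The loss is $\ell_M(Z,g)=\sum_{j<k}m_{jk}\fnorm{Z_{jk}-g_jg_k^{\T}}^2$.

\begin{thm}\label{thm:lower-K}
For every estimator $\wt Z$ and every pair $j<k$, the average of $\E_g\fnorm{\wt Z_{jk}-g_jg_k^{\T}}^2$ over a Haar distributed $g\in K^n$ is at least $\frac{\kappa R_{jk}}{1+\kappa R_{jk}}$. Moreover, for every $M\preceq L$,
$$\inf_{\wt Z}\sup_{g\in K^n}\E_g\ell_M(\wt Z,g)\ge\kappa\Tr(ML^+)-C\gamma n.$$
\end{thm}

Let $\cP_{\fk}$ be the orthogonal projection onto $\fk$. With $\Sigma$ as in (\ref{eq:Sigma}), the oracle is
$$y_j=\sum_kw_{jk}\cP_{\fk}(g_j^{*\T}Y_{jk}g_k^*),\qquad a_j=\sum_k\Sigma_{jk}y_k,\qquad g_j^\circ=g_j^*e^{a_j},\qquad Z^\circ=g^\circ g^{\circ\T},$$
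and the distance from it is
$$D(Z)=2\sum_{(j,k)\in E}w_{jk}\left(d-\ip{Z_{jk}}{Z_{jk}^\circ}\right).$$

\begin{lemma}\label{lem:expansion-K}
There is a constant $C_0$, depending only on $K$, such that for every $s\in(0,1]$ and every random $Z\in\cZ$, the remainder $\Rem(Z)=f(Z)-f(Z^\circ)+D(Z)$ satisfies
$$\E|\Rem(Z)|\le C_0s^{1/4}\left(\E D(Z)+\Tr(\Lambda)\right).$$
\end{lemma}

\begin{thm}\label{thm:main-K}
Let $s=\min(\gamma,s_0)$ for a small constant $s_0$ depending only on $K$. Let $\wh Z\in\cZ$ be any estimator with $f(\wh Z)\ge\max_{g\in K^n}f(gg^{\T})$, such as a maximizer of $f$ over $\cZ$ or the MLE. Then
\begin{align*}
\E D(\wh Z)&\le C\gamma^{1/4}n,\\
\E\ell_M(\wh Z,g^*)&\le\kappa\Tr(ML^+)+C\gamma^{1/8}n\quad\text{for every }M\preceq L.
\end{align*}
If $K=O(d)$ and $r\ge d+3$, the same bounds hold for $\wh Z=\wh V^{\T}\wh V$, where $\wh V=(\wh V_1,\dots,\wh V_n)$ is any second-order critical point of $f(V^{\T}V)$ subject to $V_j\in\R^{r\times d}$ and $V_j^{\T}V_j=I_d$.
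\end{thm}

Under (\ref{eq:degree}) and for $\kappa\ge1$, the minimax edge risk is thus $(1+o(1))\kappa\sigma^2n$ on every connected graph, and the relaxation attains it. The groups $O(d)$ and $SO(d)$ have the same dimension, so the standard SDP for $O(d)$ is already exactly minimax for rotations. For a finite group such as $\mathbb{Z}_2$ we have $\kappa=0$ and the risk is $o(\sigma^2n)$. We do not obtain an exponential rate like the one in \cite{gz-sdp}.

Phase synchronization is the case $K=SO(2)$. Identify $x\in\C$ with the matrix $\left(\begin{smallmatrix}\re(x)&-\im(x)\\ \im(x)&\re(x)\end{smallmatrix}\right)$. The orthogonal projection of a standard Gaussian $2\times2$ matrix onto these matrices is a standard complex Gaussian variable, and $f$ and $Z^\circ$ depend on the data only through this projection. The feasible set of (\ref{eq:sdp}) becomes $\cZ$ or a subset of it, and $f$, $D$ and $\ell_M$ are all multiplied by $2$. Hence Theorem \ref{thm:lower}, Lemma \ref{lem:expansion}, Theorem \ref{thm:main} and the bounds (\ref{eq:D-bound}) and (\ref{eq:risk-bound}) for the MLE are special cases of the results of this section, with $\kappa=1$.

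\section{Proofs}\label{sec:pf}

Section \ref{sec:aux} collects auxiliary facts and proves Lemma \ref{lem:degree}. The two key lemmas are proved in Sections \ref{sec:pf-width} and \ref{sec:pf-expansion}. The upper bounds are proved in Section \ref{sec:pf-main} and the lower bound in Section \ref{sec:pf-lower}.

\subsection{Some Auxiliary Lemmas}\label{sec:aux}

We write $e=(j,k)$ for an edge with $j<k$. Let $B\in\R^{E\times n}$ have rows $\sqrt{w_e}\,b_e^{\T}$, so that $L=B^{\T}B$. Define
$$P=BL^+B^{\T},\qquad Q=B\Sigma B^{\T},\qquad r_{jk}=b_{jk}^{\T}\Sigma b_{jk}.$$
The matrix $P$ is the orthogonal projection onto the range of $B$, which is the space of gradients.

\begin{lemma}\label{lem:green}
The following statements hold for every $s\in(0,1]$.
\begin{enumerate}[(a)]
\item $\Sigma_{jj}\le s$, $r_{jk}\le\min(4s,R_{jk})$, $\Sigma L\Sigma\preceq\Sigma$ and $J\Sigma J\preceq L^+$.
\item $0\preceq Q\preceq P$, $\sum_ew_er_e=\Tr(Q)\le n$ and $\Tr(P-Q)\le s\Tr(\Lambda)$.
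\item If $M\preceq L$, then $0\le\Tr(ML^+)-\Tr(M\Sigma)\le s\Tr(\Lambda)$.
\item $n\le\Tr(\Lambda)\le n(1+1/s)$, and $\Tr(\Lambda)\le2n$ if $s=\gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $\rho_j\le s$, then $\Sigma\preceq(I_n+L)^{-1}$ gives $\Sigma_{jj}\le s$. If $\rho_j>s$, then $\Sigma\preceq\Lambda^{-1}$ gives the same bound. Hence $r_{jk}\le4s$. For $x\perp\mathbf{1}$,
$$x^{\T}\Sigma x=\max_u\left\{2x^{\T}u-u^{\T}(L+\Lambda)u\right\}\le\max_u\left\{2x^{\T}u-u^{\T}Lu\right\}=x^{\T}L^+x.$$
This proves $J\Sigma J\preceq L^+$, $r_{jk}\le R_{jk}$ and $Q\preceq P$. Also $\Sigma L\Sigma\preceq\Sigma(L+\Lambda)\Sigma=\Sigma$. Next, $\Tr(P)=n-1$ and $\Tr(Q)=n-\Tr(\Lambda\Sigma)\ge n-s\Tr(\Lambda)$, which completes (b). For (c), the matrix $N=L^+-J\Sigma J$ is positive semidefinite and $M=JMJ$. So the difference equals $\Tr(MN)$, and $0\le\Tr(MN)\le\Tr(LN)=\Tr(P-Q)$. Part (d) follows from (\ref{eq:gamma}) and (\ref{eq:Sigma}).
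\end{proof}

Let $\fm$ be the orthogonal complement of $\fk$ in the space of skew-symmetric matrices, and let $\cP_{\fm}$ be the projection onto it.

\begin{lemma}\label{lem:lie}
For skew-symmetric matrices $a$ and $b$,
$$\fnorm{e^ae^{-b}-I_d}\le\fnorm{a-b},\qquad\fnorm{e^ae^{-b}-I_d-(a-b)}\le\tfrac12(\fnorm{a}+\fnorm{b})\fnorm{a-b}.$$
For every $A\in\conv(K)$, we have $\fnorm{\cP_{\fm}A}\le C\Tr(I_d-A)$.
\end{lemma}
\begin{proof}
The first two bounds follow from $e^ae^{-b}-I_d=\int_0^1e^{ta}(a-b)e^{-tb}\,dt$, because $e^{ta}$ is orthogonal and $\opnorm{e^{ta}-I_d}\le t\fnorm{a}$. In the last bound the left side is convex and the right side is affine, so we may assume $A\in K$. Then $2\Tr(I_d-A)=\fnorm{A-I_d}^2$. By the closed subgroup theorem, every $A\in K$ in a fixed neighborhood of $I_d$ equals $e^a$ with $a\in\fk$ and $\fnorm{a}\le2\fnorm{A-I_d}$. For such $A$, $\fnorm{\cP_{\fm}A}=\fnorm{\cP_{\fm}(e^a-I_d-a)}\le\fnorm{a}^2/2$. Outside the neighborhood, the left side is at most $\sqrt d$ and $\Tr(I_d-A)$ is bounded below.
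\end{proof}

\begin{lemma}\label{lem:distance}
Let $M\preceq L$. Then $\ell_M(Z,g^\circ)\le D(Z)$ for all $Z\in\cZ$, and $\E\ell_M(Z^\circ,g^*)\le\kappa\Tr(ML^+)$.
\end{lemma}
\begin{proof}
Write $Z_{jk}=V_j^{\T}V_k$ with $V_j^{\T}V_j=I_d$. Since $\fnorm{Z_{jk}}^2\le d$,
$$\fnorm{Z_{jk}-Z_{jk}^\circ}^2\le2d-2\ip{Z_{jk}}{Z_{jk}^\circ}=\fnorm{V_jg_j^\circ-V_kg_k^\circ}^2.$$
Sum with the weights $m_{jk}$, and apply $M\preceq L$ to each entry of the matrices $V_jg_j^\circ$. This gives the first claim. In an orthonormal basis of $\fk$, the $\kappa$ coordinates of $(a_1,\dots,a_n)$ are independent $\mathcal{N}(0,\Sigma L\Sigma)$ vectors. By Lemma \ref{lem:green},
\begin{equation}
\E\fnorm{a_j}^2\le\kappa s,\qquad\E\fnorm{a_j-a_k}^2\le\kappa r_{jk}\le\kappa R_{jk}.\label{eq:a-moments}
\end{equation}
Lemma \ref{lem:lie} gives $\fnorm{Z_{jk}^\circ-g_j^*g_k^{*\T}}\le\fnorm{a_j-a_k}$, and $\sum_{j<k}m_{jk}R_{jk}=\Tr(ML^+)$.
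\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:degree}]
We have $1/\rho_j=\min\{\|x\|^2+x^{\T}Lx:x_j=1\}$. The $j$th canonical vector gives the lower bound on $\rho_j$. For the upper bound, fix $x$ with $x_j=1$. Each neighbor $k$ of $j$ contributes $x_k^2+(1-x_k)^2/\sigma^2\ge1/(1+\sigma^2)$, so $\rho_j\le(1+\sigma^2)/\deg(j)$.

There is a second bound. If all entries of $x$ are at least $1/2$, then $\|x\|^2\ge n/4$. Otherwise take a shortest path from $j$ to $\{k:x_k<1/2\}$, with $q$ edges. Then
$$\|x\|^2+x^{\T}Lx\ge\frac q4+\frac1{4q\sigma^2}\ge\frac1{2\sigma}.$$
Therefore $\rho_j\le\max(2\sigma,4/n)$.

Let $\epsilon=(\sigma^2/\deg(j))^{1/3}$; we may assume $\epsilon<1$. If $\sigma\le\epsilon$, the second bound suffices. If $\sigma>\epsilon$, the first gives $\rho_j\le\epsilon^3(1+\sigma^{-2})\le2\epsilon$. Finally, $\gamma\to0$ if and only if the empirical distribution of the $\rho_j$ converges to the point mass at zero. The last claim follows, using also $\rho_j\ge1/n$.
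\end{proof}

\subsection{Proof of Lemma \ref{lem:width}}\label{sec:pf-width}

Let $Z(\zeta)$ be the unique maximizer over $\mathcal{C}$ of the strictly concave function
$$\Psi(Z)=\ip{\Xi}{Z}-\tau\Tr(S^{-1}Z)-\tau^{-1}\phi(Z)+\tau\left(\log\det(Z+S)-\log\det S\right).$$
For $Z\succeq0$, the difference of the log-determinants lies between $0$ and $\Tr(S^{-1}Z)$. Hence the supremum in the lemma is at most
\begin{equation}
\Psi(Z(\zeta))\le\ip{\Xi}{Z(\zeta)}-\tau^{-1}\phi(Z(\zeta)).\label{eq:psi}
\end{equation}

Take two vectors $\zeta$ and $\zeta'$, with matrices $\Xi$ and $\Xi'$. Put $X=Z(\zeta)+S$, $X'=Z(\zeta')+S$ and $\Delta=X'-X$. When we add the first-order optimality conditions of the two maximizers, the terms from $\Tr(S^{-1}Z)$ and $\phi$ cancel, and we get
\begin{equation}
\ip{\Xi'-\Xi}{\Delta}\ge\tau\ip{X^{-1}-X'^{-1}}{\Delta}=\tau\fnorm{X^{-1/2}\Delta X'^{-1/2}}^2.\label{eq:monotone}
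\end{equation}
Since $\mathcal{C}$ is bounded, (\ref{eq:monotone}) shows that $\zeta\mapsto Z(\zeta)$ is Lipschitz. By the Cauchy--Schwarz inequality, the left side of (\ref{eq:monotone}) is at most
$$\fnorm{X^{1/2}(\Xi'-\Xi)X'^{1/2}}\,\fnorm{X^{-1/2}\Delta X'^{-1/2}}.$$
Combining the two bounds gives
$$\ip{\Xi'-\Xi}{\Delta}\le\tau^{-1}\fnorm{X^{1/2}(\Xi'-\Xi)X'^{1/2}}^2.$$
Let $\zeta'$ differ from $\zeta$ by $t$ in the $i$th coordinate, divide by $t^2$, and let $t\to0$. For almost every $\zeta$ we obtain
$$\frac{\partial}{\partial\zeta_i}\ip{H_i}{Z(\zeta)}\le\tau^{-1}\Tr\left[(H_iX)^2\right].$$
Gaussian integration by parts now yields
$$\E\ip{\Xi}{Z(\zeta)}=\sum_i\E\frac{\partial}{\partial\zeta_i}\ip{H_i}{Z(\zeta)}\le\tau^{-1}\E\phi(Z(\zeta)).$$
So the right side of (\ref{eq:psi}) has nonpositive expectation. \qed

\subsection{Proof of Lemma \ref{lem:expansion-K}}\label{sec:pf-expansion}

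The proof has four steps. Step 1 splits the noise into three parts. Step 2 bounds the main part with Lemma \ref{lem:width}, Step 3 bounds the other two, and Step 4 combines the bounds.

\paragraph{Step 1: Error decomposition.} Replace $Y_{jk}$ by $g_j^{*\T}Y_{jk}g_k^*$ and $Z_{jk}$ by $g_j^{*\T}Z_{jk}g_k^*$. This preserves $\cZ$, $f$, $D$ and the law of the noise, so we may assume $g_j^*=I_d$ for all $j$. We work with families of $d\times d$ matrices indexed by $E$, with the Euclidean inner product and norm. The matrices $B$, $P$ and $Q$ act on the vertex or edge index. Define
$$\xi_e=\sqrt{w_e}(Y_e-I_d),\qquad v(Z)_e=\sqrt{w_e}(Z_e-I_d),\qquad v^\circ=v(Z^\circ).$$
The entries of $\xi$ are independent $\mathcal{N}(0,1)$ variables. For $Z\in\cZ$ with $Z_{jk}=V_j^{\T}V_k$, put
$$\delta_e=2\Tr(I_d-Z_e)=\fnorm{V_j-V_k}^2\le4d,\qquad\cE(Z)=\sum_ew_e\delta_e.$$
As in Lemma \ref{lem:distance}, $\|v(Z)\|^2\le\cE(Z)$. Since $2\sum_ew_e\ip{Z_e^\circ}{Z_e-Z_e^\circ}=-D(Z)$, we have the identity
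\begin{equation}
\Rem(Z)=2\sum_ew_e\ip{Y_e-Z_e^\circ}{Z_e-Z_e^\circ}=2\ip{\xi-v^\circ}{v(Z)-v^\circ}.\label{eq:rem}
\end{equation}
Write $\xi=\xi^{\rm sym}+\xi^{\rm skew}$ for the symmetric and skew-symmetric parts, and $\xi^{\rm skew}=\xi^{\fk}+\xi^{\fm}$. Then $\xi-v^\circ=\eta_1+\eta_2+\eta_3$, where
$$\eta_1=\xi^{\rm sym}+(I-P)\xi^{\rm skew},\qquad\eta_2=Q\xi^{\fm},\qquad\eta_3=(P-Q)\xi^{\rm skew}+(Q\xi^{\fk}-v^\circ).$$
We will show that for every random $Z\in\cZ$ and $i=1,2,3$,
\begin{equation}
\E|\ip{\eta_i}{v(Z)}|\le Cs^{1/4}\left(\E\cE(Z)+\Tr(\Lambda)\right).\label{eq:goal}
\end{equation}

\paragraph{Step 2: The radial and cycle noise.} We expand $\eta_1$ in an orthonormal basis. For $Z\in\cZ$, this gives $\ip{\eta_1}{v(Z)}=\ip{\Xi}{Z}$, where $\Xi$ is a sum of independent standard Gaussian multiples of the symmetric matrices
$$H_{e,A}=-\frac12\sqrt{w_e}\,b_eb_e^{\T}\otimes A,\qquad H_{c,A'}=\frac12\sum_{e=(j,k)}c_e\sqrt{w_e}\,(E_{jk}-E_{kj})\otimes A'.$$
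Here $e$ ranges over $E$, the $E_{jk}$ are the $n\times n$ matrix units, and $A$, $A'$ and $c$ range over orthonormal bases of the symmetric matrices, the skew-symmetric matrices and the range of $I-P$, respectively.

We apply Lemma \ref{lem:width} with $\mathcal{C}=\cZ$ and $S=s^{-1/2}\Sigma\otimes I_d$. Factor $S_{jk}=N_j^{\T}N_k$. By Lemma \ref{lem:green},
\begin{equation}
\opnorm{N_j}^2\le s^{1/2},\qquad\fnorm{N_j-N_k}^2=ds^{-1/2}r_{jk}.\label{eq:N}
\end{equation}
Let $U_j$ be $V_j$ stacked on top of $N_j$, and let $U=(U_1,\dots,U_n)$. Then $Z+S=U^{\T}U$, and $\Tr[(H(Z+S))^2]=\fnorm{UHU^{\T}}^2$ for every symmetric $H$.

For the first family, $UH_{e,A}U^{\T}=-\frac12\sqrt{w_e}(U_j-U_k)A(U_j-U_k)^{\T}$. Using $\opnorm{A}\le1$, $\delta_e\le4d$ and $r_e\le4s$, we get
\begin{equation}
\sum_{e,A}\fnorm{UH_{e,A}U^{\T}}^2\le C\sum_ew_e\left(\delta_e+ds^{-1/2}r_e\right)^2\le C\sum_ew_e(\delta_e+r_e).\label{eq:family1}
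\end{equation}

For the second family, fix $A'$ and put $\omega_e=\frac12\sqrt{w_e}(U_jA'U_k^{\T}-U_kA'U_j^{\T})$. Then $UH_{c,A'}U^{\T}=\sum_ec_e\omega_e$, and summing over $c$ gives
$$\sum_c\fnorm{UH_{c,A'}U^{\T}}^2=\|(I-P)\omega\|^2.$$
We bound the four blocks of the symmetric matrices $\omega_e$ separately. The upper left block is
$$\frac12\sqrt{w_e}\left((V_j-V_k)A'V_k^{\T}-V_kA'(V_j-V_k)^{\T}\right),$$
whose squared norm is at most $w_e\delta_e$. The lower right block has the same form with $N$ in place of $V$. By (\ref{eq:N}), its squared norm is at most $dw_er_e$.

For the off-diagonal blocks we use that $I-P$ annihilates gradients. We may therefore add $\frac12\sqrt{w_e}(V_jA'N_j^{\T}-V_kA'N_k^{\T})$ to the upper right block. This turns it into
$$\frac12\sqrt{w_e}\,(V_j-V_k)A'(N_j+N_k)^{\T},$$
whose squared norm is at most $s^{1/2}w_e\delta_e$. The lower left block is the transpose of the upper right one. Hence
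\begin{equation}
\sum_{c,A'}\fnorm{UH_{c,A'}U^{\T}}^2\le C\sum_ew_e(\delta_e+r_e).\label{eq:family2}
\end{equation}

By (\ref{eq:family1}), (\ref{eq:family2}) and $\sum_ew_er_e\le n$, the assumption of Lemma \ref{lem:width} holds with the affine function $\phi(Z)=C(\cE(Z)+n)$. Moreover,
$$\Tr(S^{-1}Z)=s^{1/2}\Tr\left[((L+\Lambda)\otimes I_d)Z\right]=s^{1/2}\left(\cE(Z)+d\Tr(\Lambda)\right).$$
Take $\tau=s^{-1/4}$ and recall that $\Tr(\Lambda)\ge n$. Since $\eta_1$ and $-\eta_1$ have the same law, we find that
$$F_\pm=\sup_{Z\in\cZ}\left\{\pm\ip{\eta_1}{v(Z)}-Cs^{1/4}\cE(Z)\right\}\quad\text{satisfy}\quad\E F_\pm\le Cs^{1/4}\Tr(\Lambda).$$
Both $F_+$ and $F_-$ are nonnegative, because $v$ and $\cE$ vanish at the true matrix. Thus $|\ip{\eta_1}{v(Z)}|\le Cs^{1/4}\cE(Z)+F_++F_-$ for all $Z\in\cZ$, which proves (\ref{eq:goal}) for $i=1$.

\paragraph{Step 3: The remaining terms.} Each $(\eta_2)_e$ lies in $\fm$. By Lemma \ref{lem:lie} and $\delta_e\le4d$, we have $\fnorm{\cP_{\fm}Z_e}\le C\delta_e\le C\delta_e^{3/4}$. H\"older's inequality gives
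$$\E|\ip{\eta_2}{v(Z)}|\le C\,\E\sum_e\sqrt{w_e}\fnorm{(\eta_2)_e}\,\delta_e^{3/4}\le C\left(\sum_e\frac{\E\fnorm{(\eta_2)_e}^4}{w_e}\right)^{1/4}\left(\E\cE(Z)\right)^{3/4}.$$
The matrix $(\eta_2)_e$ is centered Gaussian with $\E\fnorm{(\eta_2)_e}^2\le d^2(Q^2)_{ee}\le d^2Q_{ee}=d^2w_er_e$. So the sum in parentheses is at most $C\sum_ew_er_e^2\le Csn$. This proves (\ref{eq:goal}) for $i=2$.

For $\eta_3$, Lemma \ref{lem:green} gives $\E\|(P-Q)\xi^{\rm skew}\|^2\le d^2\Tr(P-Q)\le d^2s\Tr(\Lambda)$. Next, $y=B^{\T}\xi^{\fk}$ and $a=\Sigma y$, so $(Q\xi^{\fk})_e=\sqrt{w_e}(a_j-a_k)$. On the other hand, $v_e^\circ=\sqrt{w_e}(e^{a_j}e^{-a_k}-I_d)$. By Lemma \ref{lem:lie}, (\ref{eq:a-moments}) and the equivalence of Gaussian moments,
$$\E\|Q\xi^{\fk}-v^\circ\|^2\le\frac14\sum_ew_e\,\E\left[(\fnorm{a_j}+\fnorm{a_k})^2\fnorm{a_j-a_k}^2\right]\le Cs\sum_ew_er_e\le Csn.$$
Hence $\E\|\eta_3\|^2\le Cs\Tr(\Lambda)$. The Cauchy--Schwarz inequality and $\|v(Z)\|^2\le\cE(Z)$ give (\ref{eq:goal}) for $i=3$.

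\paragraph{Step 4: Combining the bounds.} Apply (\ref{eq:goal}) to both $Z$ and $Z^\circ$ in (\ref{eq:rem}). This yields
$$\E|\Rem(Z)|\le Cs^{1/4}\left(\E\cE(Z)+\E\cE(Z^\circ)+\Tr(\Lambda)\right).$$
From $V_j-V_k=(V_jg_j^\circ-V_kg_k^\circ)g_j^{\circ\T}+V_kg_k^\circ(g_j^\circ-g_k^\circ)^{\T}$ we get $\cE(Z)\le2D(Z)+2\cE(Z^\circ)$. By Lemma \ref{lem:distance}, $\E\cE(Z^\circ)=\E\ell_L(Z^\circ,g^*)\le\kappa n\le\kappa\Tr(\Lambda)$. The lemma follows. \qed

\subsection{Proofs of Theorem \ref{thm:main-K}, Theorem \ref{thm:bm}, and Theorem \ref{thm:round}}\label{sec:pf-main}

\begin{proof}[Proof of Theorem \ref{thm:main-K}]
Choose $s_0\le1$ with $C_0s_0^{1/4}\le1/(8d+2)$. For $s=\min(\gamma,s_0)$, Lemma \ref{lem:green} gives $\Tr(\Lambda)\le Cn$. Since $g^\circ\in K^n$, we have $f(\wh Z)\ge f(Z^\circ)$, that is, $D(\wh Z)\le\Rem(\wh Z)$. The function $D$ is bounded on $\cZ$, so we may rearrange Lemma \ref{lem:expansion-K} to get
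$$\E D(\wh Z)\le2C_0s^{1/4}\Tr(\Lambda)\le C\gamma^{1/4}n.$$
By the triangle inequality and Lemma \ref{lem:distance},
\begin{equation}
\sqrt{\E\ell_M(\wh Z,g^*)}\le\sqrt{\kappa\Tr(ML^+)}+\sqrt{\E D(\wh Z)}.\label{eq:triangle}
\end{equation}
Squaring and using $\Tr(ML^+)\le n$ gives the risk bound.

Now let $K=O(d)$, and let $\wh V$ be second-order critical with $r\ge d+3$. Let $\Gamma\in\R^{r\times d}$ have independent $\mathcal{N}(0,1)$ entries, and put
$$V_j'=\wh V_jg_j^\circ,\qquad\dot V_j=(\Gamma-V_j'\Gamma^{\T}V_j')g_j^{\circ\T}.$$
The matrix $\wh V_j^{\T}\dot V_j$ is skew-symmetric, so $V_j(t)=(\wh V_j+t\dot V_j)(I_d+t^2\dot V_j^{\T}\dot V_j)^{-1/2}$ is a feasible curve. The second derivative of $V_j(t)^{\T}V_k(t)$ at $t=0$ is
$$2\dot V_j^{\T}\dot V_k-\dot V_j^{\T}\dot V_j\wh Z_{jk}-\wh Z_{jk}\dot V_k^{\T}\dot V_k.$$
Define $x_{jk}=\ip{\wh Z_{jk}}{Z_{jk}^\circ}/d=\ip{V_j'}{V_k'}/d$, and let $Z'$ have blocks $Z'_{jk}=x_{jk}\wh Z_{jk}$. For fixed matrices $A$ of the appropriate sizes, we have $\E\Gamma^{\T}\Gamma=rI_d$, $\E\Gamma^{\T}A\Gamma^{\T}=A^{\T}$ and $\E\Gamma A\Gamma^{\T}=\Tr(A)I_r$. Therefore
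$$\E_\Gamma\,\dot V_j^{\T}\dot V_k=(r-2)Z_{jk}^\circ+dZ'_{jk}\quad\text{for all }j,k\in[n].$$
The function $f$ is linear, so averaging the second-order condition over $\Gamma$ gives
\begin{equation}
\alpha f(Z^\circ)+f(Z')\le(\alpha+1)f(\wh Z),\label{eq:socp}
\end{equation}
with $\alpha=(r-2)/d\ge1+1/d$.

The matrix $(x_{jk})$ is positive semidefinite with unit diagonal, so $Z'\in\cZ$ by the Schur product theorem. Also,
$$D(Z')=2d\sum_ew_e(1-x_e^2)\le4d\sum_ew_e(1-x_e)=2D(\wh Z).$$
Substituting $f=f(Z^\circ)-D+\Rem$ in (\ref{eq:socp}), we obtain
$$(\alpha-1)D(\wh Z)\le(\alpha+1)|\Rem(\wh Z)|+|\Rem(Z')|.$$
By Lemma \ref{lem:expansion-K}, applied to $\wh Z$ and to $Z'$,
$$(\alpha-1)\E D(\wh Z)\le(\alpha+3)C_0s^{1/4}\left(\E D(\wh Z)+\Tr(\Lambda)\right).$$
Since $\frac{\alpha-1}{\alpha+3}\ge\frac1{4d+1}$, the choice of $s_0$ again gives $\E D(\wh Z)\le C\gamma^{1/4}n$, and (\ref{eq:triangle}) finishes the proof.
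\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bm}]
The risk bound (\ref{eq:risk-bound}) follows from (\ref{eq:D-bound}) by (\ref{eq:triangle}). The proof of Theorem \ref{thm:round} below uses only the feasibility of $\wh Z$ and (\ref{eq:D-bound}). So it suffices to prove (\ref{eq:D-bound}), and in case (i) this is contained in Theorem \ref{thm:main-K}.

In case (ii), let $\Gamma\in\C^r$ have independent $\mathcal{N}(0,1)$ real and imaginary parts. Put $V_j'=z_j^\circ\wh V_j$ and $\dot V_j=\bar z_j^\circ(\Gamma-\re(V_j'^{\Hh}\Gamma)V_j')$. Then $\re(\wh V_j^{\Hh}\dot V_j)=0$, and we use the curve obtained by normalizing $\wh V_j+t\dot V_j$. With $x_{jk}=\re(V_j'^{\Hh}V_k')$ and $Z'_{jk}=x_{jk}\wh Z_{jk}$, we have
$$\E_\Gamma\,\dot V_j^{\Hh}\dot V_k=(2r-2)Z_{jk}^\circ+Z'_{jk}.$$
This gives (\ref{eq:socp}) with $\alpha=2r-2\ge2$. As before, $Z'$ is feasible and $D(Z')\le2D(\wh Z)$, so the rest of the previous proof applies with $d=2$.
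\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:round}]
Condition on the data and fix an edge $e=(j,k)$. The variables $x_j'=\bar z_j^\circ x_j$ and $x_k'=\bar z_k^\circ x_k$ are standard complex Gaussian, with some correlation $c=\E x_k'\bar x_j'$. Let
$$t_e=2-2\re(c)=|1-c|^2+1-|c|^2\in[0,4],$$
so that $D(\wh Z)=\sum_ew_et_e$. We have $\E(|x_k'-x_j'|^2\mid x_j')\le t_e(1+|x_j'|^2)$, and $|x_j'|^2$ is a standard exponential variable. The phases of $x_j'$ and $x_k'$ are at distance at most $2\min(1,|x_k'-x_j'|/|x_j'|)$. Hence, for every $\epsilon\in(0,1]$,
$$\E|\bar z_j^\circ\wt z_j-\bar z_k^\circ\wt z_k|^2\le4t_e+4\E\min\left(1,\frac{t_e}{|x_j'|^2}\right)\le Ct_e\log\frac8{t_e}\le C\left(t_e\log\frac8\epsilon+\epsilon\right).$$
Take $\epsilon=\min(1,\gamma n/\Tr(L))$, sum with the weights $w_e$, and use (\ref{eq:D-bound}). This gives
$$\E D(\wt z\wt z^{\Hh})\le C\gamma^{1/4}n\log\left(2+\frac{\Tr(L)}{\gamma n}\right),$$
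and the first claim follows as in (\ref{eq:triangle}).

For the second claim we use $M=\lambda_2J$, for which $m_{jk}=\lambda_2/n$. By Lemma \ref{lem:distance}, $\fnorm{\wh Z-Z^\circ}^2\le2nD(\wh Z)/\lambda_2$. Let $\mu$ be the largest eigenvalue of $\wh Z$ and let $h=|u^{\Hh}z^\circ|/\sqrt n$. Since $\mu uu^{\Hh}$ is a best rank-one approximation of $\wh Z$,
$$n\sqrt{1-h^2}=\fnorm{(I_n-uu^{\Hh})Z^\circ}\le\fnorm{\mu uu^{\Hh}-Z^\circ}\le2\fnorm{\wh Z-Z^\circ}.$$
The point $\wh z_j$ is a nearest point of $\C_1$ to $\sqrt nu_j$, so
$$\ell(\wh z,z^\circ)\le\frac4n\min_{a\in\C_1}\|\sqrt nu-az^\circ\|^2=8(1-h)\le8(1-h^2)\le\frac{64D(\wh Z)}{n\lambda_2}.$$
Also, $\theta\sim\mathcal{N}(0,\Sigma L\Sigma/2)$, so Lemma \ref{lem:green} gives $\E\ell(z^\circ,z^*)\le\E\|J\theta\|^2/n\le\Tr(L^+)/(2n)$. The upper bound now follows from the triangle inequality for $\sqrt\ell$, the bound (\ref{eq:D-bound}), and $\Tr(L^+)\le n/\lambda_2$.

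For the lower bound, let $\check z,z\in\C_1^n$ and $h=|\check z^{\Hh}z|/n$. Then
$$\ell(\check z,z)=2(1-h)\ge1-h^2=\frac{\ell_M(\check z\check z^{\Hh},z)}{n\lambda_2},$$
and we apply Theorem \ref{thm:lower} with $M=\lambda_2J$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lower-K}}\label{sec:pf-lower}

We may assume $\kappa\ge1$. Projecting onto a ball does not increase the loss, so we may also assume $\fnorm{\wt Z_{jk}}\le\sqrt d$. In this proof, $\E$ includes the average over a Haar distributed $g\in K^n$. Fix a pair $j<k$, and let $R=R_{jk}$ and $h=L^+b_{jk}$. Then $h_j-h_k=h^{\T}Lh=R$.

Let $A_1,\dots,A_\kappa$ be an orthonormal basis of $\fk$. For a fixed $i$, put $g_l(t)=g_le^{th_lA_i}$ for all $l\in[n]$, and let $p(Y\mid g)$ be the density of the data. By the invariance of the Haar measure, the integral
$$\int\!\!\int\left\langle\wt Z_{jk}(Y)-g_j(t)g_k(t)^{\T},\ g_j(t)A_ig_k(t)^{\T}\right\rangle p(Y\mid g(t))\,dY\,dg$$
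does not depend on $t$. We have $g_j(t)g_k(t)^{\T}=g_je^{tRA_i}g_k^{\T}$ and $g_j(t)A_ig_k(t)^{\T}=g_jA_ie^{tRA_i}g_k^{\T}$. The integrand is smooth in $t$ and has Gaussian tails, so we can differentiate at $t=0$. With $\Delta=g_j^{\T}\wt Z_{jk}g_k-I_d$, this gives
$$R=\E\ip{\Delta}{S_iA_i+RA_i^2},\qquad\text{where}\quad S_i=\sum_{(l,m)\in E}\sqrt{w_{lm}}\,(h_l-h_m)\ip{W_{lm}}{g_lA_ig_m^{\T}}.$$
The score $S_i$ has law $\mathcal{N}(0,R)$. The matrices $A_i$ are orthonormal and skew-symmetric, and $\sum_iA_i^2$ is symmetric with Frobenius norm at most $\kappa$. Summing over $i$ and applying the Cauchy--Schwarz inequality, we obtain
$$\kappa^2R^2\le\E\fnorm{\Delta}^2\cdot\left(\kappa R+\kappa^2R^2\right).$$
Since $\fnorm{\Delta}=\fnorm{\wt Z_{jk}-g_jg_k^{\T}}$, this is the first claim.

For the second claim, take $s=\gamma$ in Lemma \ref{lem:green}. The function $x/(1+x)$ is increasing and at least $x-x^2$, and $r_{jk}\le\min(4\gamma,R_{jk})$. Therefore
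$$\E\ell_M(\wt Z,g)\ge\sum_{j<k}m_{jk}\left(\kappa r_{jk}-4\kappa^2\gamma r_{jk}\right)=\kappa\Tr(M\Sigma)-4\kappa^2\gamma\Tr(M\Sigma).$$
By Lemma \ref{lem:green}, $\Tr(ML^+)-2\gamma n\le\Tr(M\Sigma)\le n$. The worst-case risk is at least the average risk, so the theorem follows. \qed

\end{document}
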